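# Planarizing Drawings by Vertex Splitting in Single-Exponential Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The crossings of a graph drawing can be removed by splitting vertices: the copies of a split vertex divide its edges and may be placed anywhere, while the rest of the drawing stays fixed. Nöllenburg, Sorge, Terziadis, Villedieu, Wu, and Wulms showed how to decide in $2^{O(k^2)}n^{O(1)}$ time whether $k$ splits suffice, provided that the set of vertices to be split is given. The parameterized complexity without this set was their main open problem. We solve both versions deterministically in $2^{O(k)}N$ time, where $N$ is the size of the input. No connectivity assumption is needed. We also give a reduction from 3-SAT in which $k$ is linear in the number of clauses, so for both versions the dependence on $k$ is optimal under the Exponential Time Hypothesis.

## 1 Introduction

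Crossings make a drawing hard to read, and for a non-planar graph no layout avoids them. *Vertex splitting* removes them without discarding any edge: a vertex is replaced by two copies, which divide its edges between them. Each split adds an object that the reader must follow, so one wants few splits.

The least number of splits that makes an abstract graph planar is its *splitting number*, which is NP-hard to compute [8]. Nöllenburg et al. [14] gave a non-uniform fixed-parameter algorithm for it, and Colin de Verdière and Hliněný [7] gave a uniform one. Splitting has also been studied for making plane graphs outerplanar [11] and for two-layer drawings, where Firbas et al. [9] obtained a single-exponential algorithm.

We consider the setting of [14], in which a drawing is given and its unsplit part must be preserved. The problem of reaching planarity with $k$ splits is then called Embedded Splitting Number. If the set of split vertices is prescribed, it is called Split Set Re-Embedding. The latter resembles the extension of a partial planar drawing, which takes linear time [1], but the freedom to distribute edges among copies makes it NP-complete [14]. The main theorem of [14] solves it in $2^{O(k^2)}n^{O(1)}$ time on graphs with $n$ vertices. For Embedded Splitting Number, trying all sets of split vertices costs a further factor $n^{O(k)}$. To our knowledge these are the best previous bounds.

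Branching on crossings does not remove this factor, because it may pay to split vertices whose edges are all uncrossed [14]. Such a split merges faces, and its copies may be reused anywhere in the drawing.

**Contributions.** We solve both problems in $2^{O(k)}N$ time, where $N$ is the input size (Theorem 2). This improves the exponent in the theorem of [14] from quadratic to linear, makes the dependence on the input linear, and removes the hypothesis that the split set is given. In particular, Embedded Splitting Number is fixed-parameter tractable. In Section 3 we show that an algorithm with running time $2^{o(k)}N^{O(1)}$ for either problem would solve 3-SAT in subexponential time (Theorem 1).

The algorithm, given in Section 4, separates two decisions. A dynamic program decides which vertices are split and where their edges leave the fixed drawing. It creates no copies. Copies are chosen only at the end, for a description of size $O(k)$. Such a description mentions up to $k$ distinguished vertices, so a direct count gives $k^{O(k)}$ possibilities. The key step is to show that, after suitable branching, only $2^{O(k)}$ of them occur in a given instance.

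We use several earlier ideas. Branching on crossings, and the use of signatures in which consecutive edges to a split vertex are merged, come from [14]. Our first branching rule is a deterministic form of the degree-proportional sampling used for vertex deletion problems [3, 10]. We bound treewidth by Baker's layering [2]. The counting argument is inspired by the single-exponential growth of ordered graphs of bounded twin-width [6], and uses spanning-tree encodings in the style of Turán [15].

## 2 Preliminaries

Graphs are simple unless called multigraphs, and $N_G(\cdot)$ denotes the open neighborhood. A *split* replaces a vertex by two non-adjacent *copies* and hands each incident edge to one of them. A copy may receive no edge and may be split again. (In [14] an edge may also go to both copies, which never helps.) If $S$ is the set of split vertices, then each vertex of $S$ has at least two copies, and the number of splits is the number of copies minus $|S|$. With at most $k$ splits, we therefore have $|S|\le k$ and at most $2k$ copies. We assume $k\ge1$.

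**Problem 1 (Embedded Splitting Number, ESN).** The input is a graph $G$, a simple topological drawing $\Gamma$ of $G$, and an integer $k$. Decide whether at most $k$ splits yield a graph with a planar drawing that extends $\Gamma-S$, where $S$ is the set of split vertices.

**Problem 2 (Split Set Re-Embedding, SSRE).** The input is a graph $G$, a set $S\subseteq V(G)$, a planar drawing $\Gamma$ of $G-S$, and an integer $k\ge|S|$. Decide whether at most $k$ splits, with exactly $S$ as the set of split vertices, yield a graph with a planar drawing that extends $\Gamma$.

We work on the oriented sphere. A drawing is given by the rotation system of its planarization and the partition of the boundary walks into faces. These data determine it up to homeomorphism. The input size $N$ counts vertices, edges, and crossings. Running times refer to the word RAM.

**Corners and walks.** Let $H$ be a plane graph. A *corner* $c$ is a sector between two consecutive edge ends at a vertex $v(c)$. It lies in a face $f(c)$. Let $e(c)$ be the edge that follows $c$ clockwise, $\rho(c)$ the next corner clockwise at $v(c)$, and $\varphi(c)$ the corner at the other end of $e(c)$ on the same side of that edge. An isolated vertex has one corner, with $\rho(c)=\varphi(c)=c$ and no $e(c)$.

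We describe $H-X$, for $X\subseteq V(H)$, using the corners of $H$. For $v(c)\notin X$ put

$$
\varphi_X(c)=\begin{cases}\rho(c)&\text{if }v(\varphi(c))\in X,\\ \varphi(c)&\text{otherwise.}\end{cases}
$$

The cycles of this permutation are the boundary walks of $H-X$, or *walks* for short. After a thin neighborhood of $H-X$ is removed, each face becomes a sphere with one *hole* for each of its walks. A walk has its hole on the right.

Let $I_X$ be the bipartite multigraph on $X$ and the faces of $H$, in which each corner $c$ with $v(c)\in X$ is an edge between $v(c)$ and $f(c)$. Its components correspond to the faces of $H-X$. We write $I=I_{V(H)}$.

We add to $H$ an isolated vertex $r$ that is never split. The components and faces of $H-X$ form a tree under incidence, which we root at $r$. Every component other than $r$ thus has a *parent face*, and its walk in that face is its *outer walk*.

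We use two standard facts. By Euler's formula, a plane bipartite multigraph in which no boundary walk consists of two parallel edges has at most twice as many edges as vertices. Also, a noncrossing partition of an ordered $m$-element set can be encoded by $2m$ bits.

## 3 A Lower Bound for Both Problems

By the sparsification lemma [12], the Exponential Time Hypothesis (ETH) implies that 3-SAT with $m$ clauses cannot be solved in $2^{o(m)}$ time. By standard padding, we may assume that every clause has three distinct variables.

**Theorem 1.** *A 3-SAT formula with $m$ clauses, each on three distinct variables, can be transformed in polynomial time into equivalent instances of SSRE and ESN with $k=4m$. Hence neither problem can be solved in $2^{o(k)}N^{O(1)}$ time unless ETH fails.*

*Proof.* For clause $j$ create adjacent vertices $a_j,b_j$, and let $S$ consist of these $2m$ vertices. Suppose that variable $x$ occurs positively in clauses $i_1,\dots,i_s$ and negatively in clauses $j_1,\dots,j_t$. Form the cyclic word

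$$
a_{i_1}\cdots a_{i_s}\;a_{j_1}\cdots a_{j_t}\;b_{i_s}\cdots b_{i_1}\;b_{j_t}\cdots b_{j_1}.
$$

The gadget of $x$ is a plane star surrounded by $k+1$ disjoint nested triangles. The star has $k+1$ consecutive leaves for each letter, in the order of the word. These leaves are adjacent to the vertex of $S$ named by the letter.

Placing the gadgets side by side gives the SSRE instance. For ESN, draw the gadgets with straight lines, add $S$ and its edges with straight lines, and perturb into general position.

Given a satisfying assignment, put one copy next to the leaves of each letter and join it to them. Draw each edge $a_jb_j$ in the gadget of a variable that satisfies clause $j$. The edges drawn in one gadget belong to occurrences of the same sign, so they are nested and need not cross. Each vertex of $S$ has three copies, which takes $4m$ splits.

Conversely, consider a solution of either instance. At most $k$ vertices are split. So every gadget retains an intact triangle and, for each letter, an unsplit leaf. Each vertex of $S$ must therefore have a copy inside the intact triangle of each of its three gadgets. This exhausts the budget: there are no further copies, and no vertex outside $S$ is split.

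Each edge $a_jb_j$ thus lies in one gadget, where it closes a cycle through two leaves and the center of the star. The cycles of a positive and a negative occurrence would share only the center and alternate around it, which is impossible in a planar drawing. Hence each gadget serves occurrences of only one sign, and these signs define a satisfying assignment. ∎

## 4 Embedded Splitting Number is Fixed-Parameter Tractable

We solve a common generalization of the two problems. An *instance* consists of $G$, $k$, a set $S_0$ of at most $k$ vertices, a planar drawing of $H=G-S_0$, and a set $R\subseteq V(H)\setminus\{r\}$. A set $X\subseteq R$ is *feasible* if $S=S_0\cup X$ and the drawing of $H-X$ form a yes-instance of SSRE with budget $k$. A *solution* is a feasible set together with a drawing that witnesses its feasibility.

SSRE is the case $R=\emptyset$. For ESN, start with $S_0=\emptyset$. While $\Gamma-S_0$ has a crossing, branch on which of the four endpoints joins $S_0$, and discard branches with $|S_0|>k$. Let $R$ consist of the remaining vertices of the input graph. This gives at most $4^k$ instances.

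The *colors* of a vertex of $H$ are its neighbors in $S_0$. A set of vertices has the colors of all its members, and it is *colored* if it has at least one.

### 4.1 The Structure of a Solution

Fix a solution. A *leg* is an edge between a vertex of $H-X$ and a copy. Its *letter* is the vertex of $S$ from which that copy stems. Assign all legs in a corner of $H-X$ to one corner of $H$ contained in it. Let $w^*(c)$ list the letters assigned to $c$ in clockwise order. Concatenating these lists gives every walk a cyclic *word*. A *run* is a maximal stretch of equal letters.

A component of $H-X$ is *exceptional* if one of its child faces contains a copy or the original position of a vertex of $X$. There are at most $3k$ exceptional components. They have at most $5k$ walks with nonempty words, namely at most $3k$ outer walks and $2k$ others.

If $K\ne r$ is not exceptional, then all legs at $K$, and all edges of $H$ from $K$ to $X$, leave through its outer walk. The set of letters of this walk is therefore $N_G(K)$.

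**Lemma 1.** *Every solution has the following properties.*

- (a) *$G[S]$ has at most $6k$ edges, and any $U\subseteq V(H)\setminus X$ has at most $2|U|+4k$ edges to $S$. In particular, at most $4k$ vertices of $H-X$ have three or more neighbors in $S$.*
- (b) *The words with at least three runs have at most $12k$ runs in total.*
- (c) *There are at most $8k$ pairs $(F,L)$ such that $1\le|L|\le2$ and $L$ is the set of letters of a walk of the face $F$ of $H-X$.*
- (d) *With at most $4k$ exceptions, a colored component of $H$ avoids $X$ and the letters of its outer walk are exactly its colors.*

*Proof.* Part (a) follows from Euler's formula, since there are at most $2k$ copies.

For (b), suppose there are $h$ such words with $t\ge3h$ runs in total. Keep one leg per run and contract each of the $h$ holes to a point. Consecutive legs at a hole lead to different copies, so $t\le2(h+2k)$. Hence $h\le4k$ and $t\le12k$.

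For (c), let $F$ contain $n_F$ copies. At most $n_F$ singletons $L$ occur in $F$. For each two-element set $L$, choose a walk and two of its legs with different letters, and join the legs through the hole. This gives a simple planar graph on the $n_F$ copies, so there are at most $3n_F$ such sets. Now sum over $F$.

For (d), exclude the at most $k$ components that meet $X$ and the at most $3k$ exceptional ones. ∎

### 4.2 Preparation

We apply three branching rules. The first two control how colors are distributed in $H$. The third produces a decomposition of width $O(k)$.

**Host faces and segments.** A *host face* is the parent face of a colored component of $H$.

Fix a spanning tree of each component and thicken it to a thin disk. The boundary of this disk is the *contour* of the component. It passes once through each corner of the component, and we traverse it clockwise, starting on the outer walk. The first corner of a vertex on the contour is its *home corner*.

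We cut each contour greedily into *segments*: a segment ends as soon as the vertices with home corners in it have at least three colors together. The final remainder, which has at most two colors in this sense, is not a segment. A vertex *touches* a face or a segment if it has a corner in it.

**Lemma 2.** *Let $\mathcal O$ be the set of host faces or the set of segments. The bipartite graph of touching pairs between $V(H)$ and $\mathcal O$ is planar. Every feasible set touches all but at most $28k$ members of $\mathcal O$.*

*Proof.* For faces, the graph is a subgraph of the planar multigraph $I$. For segments, join each vertex to its corners inside the disk and contract each segment to a point. This proves planarity.

Fix a solution with feasible set $X$. An untouched host face is a face of $H-X$. By Lemma 1(d), all but $4k$ such faces contain a copy. Hence there are at most $6k$ of them.

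Now suppose that $m$ segments are untouched, and let $T$ be the spanning forest. In the solution drawing, take a thin neighborhood of $T-X$ whose boundary is crossed exactly once by each leg. The untouched segments form disjoint arcs of this boundary. For each segment, select three legs with distinct letters at vertices whose home corners lie in it. Join these vertices to the arc by short curves through their home corners. The arc, the curves, and the three legs without their ends at copies form a connected set.

Every vertex has only one home corner. So two of these sets meet only if a selected leg of one crosses the arc of the other. At most $3m$ pairs meet, and hence there are $m'\ge m/7$ pairwise disjoint sets. Contracting them gives a planar bipartite graph in which each is adjacent to three of the at most $2k$ copies. Thus $3m'\le2(m'+2k)$, and $m\le28k$. ∎

**Branching Rule 1.** *Suppose that one of the two sets $\mathcal O$ has more than $62k$ members. Orient its touching graph with outdegree at most three, and sort $V(H)$ by non-increasing indegree. For every $1\le j\le k-|S_0|$ and every $j$-element set $Y\subseteq R$ among the first $6j$ vertices, create a branch in which $Y$ is moved from $H$ to $S_0$.*

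The orientation can be found in linear time because planar bipartite graphs are 3-degenerate. In each branch we recompute the host faces and segments and apply the rule again.

**Lemma 3.** *Exhaustive application of Branching Rule 1 has a search tree of size $2^{O(k)}$. The instance has a solution if and only if one of the resulting instances has one.*

*Proof.* A solution of a branch gives a solution of the original instance. Conversely, let $X$ be feasible and let $m=|\mathcal O|>62k$. By Lemma 2, at least $m-28k$ edges are incident with $X$, and at most $3k$ of them point away from $X$. So $X$ has total indegree at least $m-31k>m/2$. The total indegree of $V(H)$ is at most $3m$.

Suppose that for every $j\le|X|$, the $j$-th vertex of $X$ in the sorted list comes after position $6j$. Its indegree is then at most the average over positions $6j-5,\dots,6j$. Summing gives total indegree at most $m/2$, a contradiction. Hence some branch has $Y\subseteq X$.

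A step that moves $j$ vertices has at most $64^j$ choices, and an integer $i$ has at most $2^i$ compositions. The search tree thus has at most $\sum_{i\le k}128^i$ nodes. ∎

From now on there are at most $62k$ host faces and at most $62k$ segments.

**Ordering the corners.** Choose an order of the children of each face $f$. Join their disks to the disk of the parent of $f$ by disjoint thin strips inside $f$. The strips start, in the chosen order, directly after one corner of the parent in $f$. Each ends directly before the first corner of the child's contour.

Together the disks and strips form one disk $\Delta$. Its boundary, read from $r$, defines a linear order $<$ on all corners. On each component this is the contour order. The corners of a component and its descendants form an interval, its *span*. The spans of the children of a face are consecutive.

The part of each face outside $\Delta$ is connected. We can therefore draw $I$ without crossings by joining each vertex to its corners inside $\Delta$, and a point of each face to its corners outside $\Delta$ and within that face. This gives the following property.

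> (∗) The partitions of the corners by vertices and by faces are both noncrossing with respect to $<$. The order $<$ determines the rotation at every node of $I$.

**Lemma 4.** *Let $X\subseteq V(H)$ and let $Z$ be a set of corners, with $|X|+|Z|\le m$. Identify $Z$ with $\{1,\dots,|Z|\}$ by means of $<$. Each of the following can be recovered in polynomial time from a string of $O(m)$ bits alone:*

- (a) *the partition of $Z$ by vertices;*
- (b) *for any spanning subgraph $I'$ of $I_X$, the partition of the corners $c\in Z$ by the component of $I'$ that contains $f(c)$;*
- (c) *the map that sends each $c\in Z$ with $v(c)\notin X$ to the next corner of $Z$ on its walk of $H-X$.*

*Proof.* Part (a) follows from (∗).

For (b), take a maximal spanning forest of $I'$. Delete all face nodes that have degree at most one and no corner in $Z$, and call the result $J$. At most $|X|$ face nodes of the forest have degree two or more. Hence $J$ has at most $2m$ nodes and at most $2m$ edges.

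Recall that these edges are corners. For the ordered set $Z\cup E(J)$, write down the two noncrossing partitions from (∗). Also record which elements lie in $Z$, which lie in $E(J)$, and which are corners at $X$. This determines the partition in (b).

For (c), use the same string with $I'=I_X$. Attach each $c\in Z$ with $v(c)\notin X$ to $J$ as a pendant edge that runs from $f(c)$ to the hole of its walk. Each resulting tree lies in one face of $H-X$, and different trees lie in different faces. By (∗), the string determines the cyclic order of the pendant edges around each tree.

Contract the non-pendant part of a tree to a point. The pendant edges that end on one hole cut the complement of that hole into disks. Their order along the hole is thus given by their order around the point. Any other hole lies, with its pendant edges, in one of these disks. Hence the partition of the pendant edges by holes is noncrossing. Appending it for every tree takes $O(m)$ bits and determines the map. ∎

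**Gathering components.** A component of $H$ is *light* if it has one or two colors. A *group* is a maximal set of light components with the same parent face and the same colors. There may still be $\Omega(k^2)$ groups, since a solution can merge many host faces. We now guess these merges.

Let $\mathcal F$ be the set of host faces. For $X\subseteq V(H)$, let $\pi_X$ be the partition of $\mathcal F$ by the faces of $H-X$. Apply Lemma 4(b) to one fixed corner of each face in $\mathcal F$, and decode all strings of length $O(k)$. This lists $2^{O(k)}$ partitions, among them every $\pi_X$ with $|X|\le k$. We say that $X$ *respects* a partition $\pi$ if each class of $\pi$ lies in one face of $H-X$.

**Branching Rule 2.** *Create a branch for each listed partition $\pi$, and choose one face in each class. Move every colored component without a colored proper descendant, together with all its descendants, to the chosen face in the class of its parent. Discard the branch if there are now more than $74k$ groups.*

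We keep the set $\mathcal F$ unchanged, even if some of its faces cease to be host faces.

**Lemma 5.** *The instance has a solution if and only if some retained branch has a feasible set that respects its partition $\pi$.*

*Proof.* Moving preserves the corners, $\rho$, and $\varphi$. In $I_X$, each moved part is attached to the rest only at its parent face, and it contains no face of $\mathcal F$. So $\pi_X$ is the same before and after the move. If $X$ respects $\pi$, then the old and the new parent lie in the same component of $I_X$. In that case the walks of $H-X$ and their partition into faces are unchanged, and so is the feasibility of $X$.

It remains to show that the branch $\pi=\pi_X$ is retained when $X$ is feasible. A colored component with a colored proper descendant is the nearest colored ancestor of some face in $\mathcal F$. Hence there are at most $62k$ such components. All other colored components are now children of chosen faces, and distinct chosen faces lie in distinct faces of $H-X$. By Lemma 1(c) and (d), the light ones belong to at most $8k+4k$ groups. ∎

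Moving does not change contours or segments. We now order the children of each face so that each group is consecutive, and we use the resulting order $<$ from here on.

**Lemma 6.** *The vertices of $H$, ordered by home corners, can be cut into $O(k)$ intervals, called blocks, such that the vertices of each block have at most five different color sets.*

*Proof.* A component with at least three colors contains a segment, so there are at most $62k$ such components. Take their spans and, for each group, the union of the spans of its members. Cut at both ends of these $O(k)$ intervals and at the end of every segment.

For a colored vertex, the smallest of these intervals that contains its home corner belongs to its own component or group. So the home corners of the colored vertices of a block lie in one group, in one segment, or in the remainder of one contour. Apart from the vertex that ends a segment, the vertices of the block therefore have at most two colors together. This allows at most $4+1$ color sets. ∎

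**Finding a decomposition.** The *level* of a face is half its distance in $I$ from the face incident with $r$. Faces with a common vertex differ in level by at most one. Let $q=12k+1$.

**Branching Rule 3.** *Create a branch for each residue modulo $q$. Call the faces whose level has this residue dead, and call their vertices frozen. Discard the branch if a frozen vertex has a color. Otherwise remove all frozen vertices and their neighbors from $R$.*

Afterwards, for every $X\subseteq R$, a frozen vertex is unsplit and has no neighbor in $S$.

A corner is *live* if its face is not dead. Let $M$ be the graph on the live corners with the following edges, ignoring loops:

- $c\,\varphi(c)$ for every live corner $c$;
- $c\,\rho(c)$ whenever $v(c)$ is not frozen;
- for each face that is not dead, a path through one corner of each of its walks in $H$.

Then $M$ has maximum degree at most six. The corners of a non-frozen vertex induce a connected subgraph of $M$, and so do the corners of a face that is not dead.

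**Lemma 7.** *Every feasible set remains feasible in some retained branch. In each branch one can compute in $2^{O(k)}N$ time a rooted binary tree whose leaves are the live corners, such that for each node only $O(k)$ edges of $M$ leave the set of corners below it.*

*Proof.* Given a solution, mark the faces of $H$ that are incident with $X$, and those that are also faces of $H-X$ and contain a copy. The marked faces occupy at most $4k$ levels. Every vertex of $H$ that belongs to $X$ or has a neighbor in $S$ lies on a marked face. So the faces at these vertices occupy at most $12k$ levels. For some residue, none of these vertices is frozen. This proves the first claim.

Draw each corner as a point near its vertex. Draw the $\rho$-edges around the vertices, the $\varphi$-edges along the edges of $H$, and the paths inside their faces. This is a planar drawing of $M$, in which the corners of any one vertex or face of $H$ lie in the closure of a common face.

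The corners of a component $M'$ of $M$ lie in faces of fewer than $q$ levels, because $M$ cannot pass a dead level. For $c\in M'$, follow a shortest path in $I$ from $f(c)$ to the face of level zero. This gives a curve from $c$ to a fixed point that meets $M'$ only in vertices, at most two per level. Hence $M'$ is $2q$-outerplanar.

An $\ell$-outerplanar graph has treewidth at most $3\ell-1$ [4]. For a graph of treewidth $t$ and size $O(N)$, a tree decomposition of width at most $5t+4$ can be computed in $2^{O(t)}N$ time [5]. Apply this to $M$. Root the decomposition, hang each corner as a leaf below the highest bag containing it, and make the tree binary by duplicating bags. An edge leaving the corners below a bag has an end in that bag, so there are $O(k)$ such edges. Finally, remove empty subtrees and suppress nodes with one child. ∎

We identify each node with the set $A$ of corners below it. If there is no live corner, we use the single node $A=\emptyset$.

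### 4.3 Partial Solutions and Signatures

For a node $A$, let $\partial A$ contain both ends of every edge of $M$ that leaves $A$. Let $V_A$ be the set of vertices with a corner in $A\cup\partial A$. The following $O(k)$ objects are *named* at $A$:

- the vertices of $S_0$ and the faces of $\mathcal F$;
- the corners in $\partial A$, their faces, and their non-frozen vertices.

The connectivity properties of $M$ give the following.

> (†) If an unnamed face or an unnamed non-frozen vertex has a corner in $A\cup\partial A$, then all its corners lie in $A\setminus\partial A$. All neighbors of such a vertex lie in $V_A\cup S_0$.

A partial solution chooses vertices to split and places legs in corners. At a vertex with many legs it only marks the corners to be used, since the legs have too many orders.

**Definition 1.** A *partial solution* for $A$ is a pair $(X,w)$, where $X\subseteq R\cap V_A$ and $w$ assigns a word to every $c\in A$ with $v(c)\notin X$. Put $S=S_0\cup X$. A vertex $p\in V_A\setminus X$ is *deferred* if it is named or has at least three neighbors in $S$. We require:

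1. If $p$ is deferred, each of its words is empty or is the single letter $p$.
2. Otherwise, its words together contain each vertex of $N_G(p)\cap S$ exactly once, and nothing else.

No planarity condition is imposed at this stage.

Consider the arcs $c\to\varphi_X(c)$ for $c\in A$ with $v(c)\notin X$, and label each arc with $w(c)$. They form disjoint paths and cycles, which we call *open* and *closed strands*. Each strand spells a linear or cyclic word. On live corners, every step of $\varphi_X$ or its inverse is a loop or an edge of $M$. So both ends of an open strand lie in $\partial A$.

Let $I_{X,A}$ be the spanning subgraph of $I_X$ that keeps the edges between $x\in X$ and a face $f$ whenever some $e(c)$ with $c\in A$ is incident with both. In that case $x\in\{v(c),v(\varphi(c))\}$, $f\in\{f(c),f(\rho(c))\}$, and $v(c)$ is not frozen. Hence $x$ and $f$ have corners in $A\cup\partial A$. The components of $I_{X,A}$ are the *regions*. The faces of the corners of a strand all belong to one region.

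**Definition 2.** Let $U$ be the set of deferred vertices of $(X,w)$. The *signature* of $(X,w)$ consists of:

1. the sets $S$ and $U$, with all edges of $G[S\cup U]$ that have an end in $S$;
2. the words of the strands, with the first and last corner of each open strand;
3. the partition of the strands, the named faces, and $X$ by regions.

It is simplified exhaustively by three rules.

- (S1) Replace two consecutive equal letters from $S$ by one.
- (S2) Delete closed strands with empty words.
- (S3) If two closed strands in one region have the same word, consisting of at most two letters that all lie in $S$, delete one of them.

The *size* of a signature is its number of vertices, edges, strands, and letters. Two signatures are *isomorphic* if they differ only by a renaming of unnamed vertices. They are *order-isomorphic* if some such renaming preserves the order of the home corners of the unnamed vertices.

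The *restriction* of a solution to $A$ consists of $X\cap V_A$ and the words $w^*(c)$ for $c\in A$, where each nonempty word at a deferred vertex $p$ is replaced by the letter $p$. By (†), this is a partial solution.

**Lemma 8.** *There is an absolute constant $\beta$ such that the signature of every restriction of a solution has size at most $\beta k$.*

*Proof.* By Lemma 1(a), there are $O(k)$ deferred vertices, the graph of the signature has $O(k)$ edges, and $O(k)$ corners carry a deferred letter. Each open strand starts at a different named corner. So $O(k)$ strands are open or contain a deferred letter.

Cutting out the deferred letters divides these strands into $O(k)$ disjoint pieces of words of the solution. A piece of a word with at most two runs has at most three runs. By Lemma 1(b), the other pieces have in total at most $12k$ runs plus one per piece. After (S1), these strands therefore have $O(k)$ letters.

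Every other strand is a whole walk of $H-X$ and carries its word from the solution. Those with at least three runs contribute $O(k)$ by Lemma 1(b), and so do the walks of exceptional components. There remain the outer walks, with one or two runs, of non-exceptional components $K$. The simplified word of such a walk is determined by its set of letters $N_G(K)$.

Suppose that $N_G(K)$ contains some $x\in X$. Then the walk has a corner $c$ such that $e(c)$ ends at $x$. Since $c\in A$, the strand lies in the region of $x$. So (S3) retains at most one such strand per word, and at most $8k$ in total by Lemma 1(c).

Otherwise $K$ is a light component of $H$. In this case (S3) retains at most one strand per group, and so at most $74k$ in total. ∎

The next lemma counts the signatures of all partial solutions, whether or not they extend to a solution.

**Lemma 9.** *For each node $A$, the signatures of size at most $\beta k$ fall into $2^{O(k)}$ order-isomorphism classes.*

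*Proof.* Let $(X,w)$ have such a signature. We encode its class by $O(k)$ bits, for a decoder that knows the instance and $A$.

The three rules only delete letters and strands, so we can regard the letters of the signature as *surviving* letters of $w$. Let $P$ consist of $X$, $U$, and the vertices whose corners carry surviving letters. Let $Z$ contain:

- $\partial A$ and one fixed corner of each face in $\mathcal F$;
- the home corners of $P$ and the corners with surviving letters;
- for each edge of $H[P]$ with an end in $X$, two corners $c,\varphi(c)$ such that $e(c)$ is this edge;
- for each $x\in X$ that is not isolated in $I_{X,A}$, one corner that is an edge of $I_{X,A}$ at $x$.

A vertex of $P\setminus(X\cup U)$ has at most two neighbors in $S$. Hence $|Z|=O(k)$.

Write down the strings of Lemma 4(a), of Lemma 4(b) for $I_{X,A}$, and of Lemma 4(c) for both $X$ and $\emptyset$. For each corner in $Z$, record its roles in the list above, whether it lies in $A$, and whether its vertex lies in $X$ or in $U$. This identifies the named objects and gives the vertices of $P$ in home order. It also gives the edges of $H[P]$ at $X$, because $\varphi(c)$ is the next corner after $c$ on its walk of $H$.

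Next, write in unary how many vertices of $P$ lie in each block. For each of them, record which of the at most five color sets of its block it has. By Lemma 6 this takes $O(k)$ bits, and it gives all edges between $P$ and $S_0$. The edges within $S_0$ are known.

A corner $c$ carries at most two surviving letters. Each is $v(c)$ itself or one of the at most two neighbors in $S$ of a non-deferred vertex $v(c)$. So constantly many further bits per corner specify these letters and their order.

To recover the strands, follow the map of Lemma 4(c) for $X$ from the corners of $Z\cap A$. No entry into $A$ or exit from $A$ is missed, since $\partial A\subseteq Z$. Read off the surviving letters and omit closed strands without any. Finally, the string of Lemma 4(b) gives the regions of the strands, the named faces, and the vertices of $X$. ∎

### 4.4 Dynamic Programming

Let $A$ have children $A_1,A_2$, with partial solutions $(X_1,w_1)$ and $(X_2,w_2)$. By (†), a face or non-frozen vertex with corners in both $A_1\cup\partial A_1$ and $A_2\cup\partial A_2$ is named at both children.

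The partial solutions are *consistent* if $X_1$ and $X_2$ agree on the vertices named at both children. This can be read from their signatures. If they are consistent, then $X=X_1\cup X_2$ satisfies $X\cap V_{A_i}=X_i$.

A vertex is *released* if it is deferred at a child but is not deferred with respect to $A$ and $X$. A *merge* is obtained from $(X,w_1\cup w_2)$ as follows. For each released vertex $p$, replace the occurrences of the letter $p$ by possibly empty words that together list each vertex of $N_G(p)\cap S$ exactly once.

By (†), an unnamed vertex in $V_{A_i}$ keeps its neighbors in $S$ and remains unnamed at $A$. Hence every merge is a partial solution for $A$. Moreover, the restriction of a solution to $A$ is a merge of its restrictions to $A_1$ and $A_2$.

**Lemma 10.** *Let $\Sigma_1,\Sigma_2$ be signatures of size at most $\beta k$ of consistent partial solutions. The signatures of all merges can be computed from $\Sigma_1,\Sigma_2$ in $2^{O(k)}$ time. Their isomorphism classes depend only on those of $\Sigma_1,\Sigma_2$.*

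*Proof.* Take the union of the two graphs. By (†), an unnamed vertex of one signature does not occur in the other, and all its required edges are already present. Each end of a missing edge is thus named at one of the children, and we look these edges up in $G$.

On $A_i$, the maps $\varphi_X$ and $\varphi_{X_i}$ agree. So the new strands are obtained by concatenating open strands at their named ends. We also have $I_{X,A}=I_{X_1,A_1}\cup I_{X_2,A_2}$. Any face or vertex of $X$ used by both sides is named at both. So the new regions are obtained by uniting regions that share a named object.

Now replace the letters of released vertices in all possible ways, and delete these vertices. A released vertex has at most two neighbors in $S$. If it has $t$ occurrences, there are at most $(t+1)^2\le4^t$ choices for it. This gives $2^{O(k)}$ choices in total. Finally, forget obsolete names and simplify.

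The earlier simplifications do not affect the result. Rule (S1) may be applied before or after concatenating words and replacing deferred letters. The strands deleted by (S2) and (S3) are closed and have no deferred letter, so their words never change, and regions are only ever united. None of the steps depends on the identities of vertices unnamed at the children. ∎

We compute a table $D(A)$ for each node, bottom-up. A leaf has constantly many partial solutions, and we generate their signatures directly. At an inner node, we apply Lemma 10 to all consistent pairs from the two child tables. In both cases we discard signatures of size greater than $\beta k$ and keep one from each order-isomorphism class. To detect duplicates, rename the unnamed vertices by their rank in home order and sort the edges, strands, and regions.

By Lemma 9, every table has $2^{O(k)}$ entries. Induction on the tree, using Lemmas 8 and 10, gives two invariants.

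- (D1) Every entry of $D(A)$ is the signature of a partial solution for $A$.
- (D2) For every solution, $D(A)$ has an entry isomorphic to the signature of its restriction to $A$.

### 4.5 Checking Signatures at the Root

At the root, $\partial A=\emptyset$. Before simplification, the strands are the walks of $H-X$ outside the dead faces, and dead faces cannot contain legs. Two strands or named faces share a region exactly when they lie in the same face of $H-X$. It remains to create the copies.

**Definition 3.** A *realization* of a root signature is a plane multigraph, with each component on its own sphere. Its vertices are the occurrences of letters in the strands, together with at least two copies of each vertex of $S$ and at most $k+|S|$ copies in total. We require:

1. The occurrences in each strand form, in order, a directed cycle that bounds a face on its right. Cycles of length one or two are allowed.
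2. The other edges correspond bijectively to the following *requests*:
   - for each occurrence of a letter $u\in S$, an edge from it to a copy of $u$;
   - for each edge $pu$ with $p\in U$ and $u\in S$, an edge from an occurrence of $p$ to a copy of $u$;
   - for each edge $uu'$ within $S$, an edge between copies of $u$ and $u'$.
3. Strands in the same component belong to the same region.

**Lemma 11.** *The signature of the restriction of a solution to the root has a realization. Conversely, if the signature of a partial solution $(X,w)$ for the root has a realization, then $X$ is feasible.*

*Proof.* We first check that simplification does not affect realizability. Empty strands play no role. A letter or strand deleted by (S1) or (S3) can be deleted from a realization along with its requested edges. To undo (S1), duplicate the occurrence on its cycle and draw its edge next to the existing one. To undo (S3), draw a second cycle, with its one or two edges, alongside the retained cycle and its edges. No new copy is needed. We may therefore work with unsimplified signatures.

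Given a solution, delete a thin neighborhood of $H-X$. The boundaries of the holes that meet legs become the cycles. In each corner of a deferred vertex, the legs are consecutive, and we identify their ends to one occurrence. This is a realization.

Conversely, take a realization. For each face $F$ of $H-X$, place the components with strands in $F$ side by side on one sphere, outside the faces on the right of the cycles. Cut out these faces as holes, and add a small hole for each walk of $F$ with an empty word.

An orientation-preserving homeomorphism maps this surface onto the sphere with holes that represents $F$. It can be chosen to send each occurrence to its corner, because the cyclic orders agree. Extend the edges at each occurrence to the vertex of that corner. Put components without strands into any free space.

By Definition 1 and the list of requests, every edge of $G$ with an end in $S$ is now drawn exactly once. There are no crossings, and the copies require at most $k$ splits. ∎

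**Lemma 12.** *Whether a root signature of size $O(k)$ has a realization can be decided in $2^{O(k)}$ time.*

*Proof.* A realization has $O(k)$ vertices and edges. A connected plane multigraph with $m$ edges is encoded by $O(m)$ bits: walk around a spanning tree and use two kinds of brackets for tree and non-tree edges (cf. [15]). We can thus list $2^{O(k)}$ unlabeled candidates $Q$, each with marked disjoint directed cycles that bound faces on their right, and with at most $k+|S|$ other vertices.

For each $Q$ we search for a labeling:

- A cycle vertex receives an occurrence and its region.
- Any other vertex receives some $u\in S$, a region or a dummy value, and optionally one of two tokens $(u,1),(u,2)$.
- An edge outside the cycles receives a request.

The candidate is a realization exactly when it has a labeling with the following two properties. First, each of the $O(k)$ occurrences, requests, and tokens is used exactly once. Second, each cycle edge leads from an occurrence to its successor, each request fits the ends of its edge, and adjacent vertices have the same region. The tokens ensure that each vertex of $S$ has at least two copies.

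There are $k^{O(1)}$ labels, and the second property can be checked edge by edge. Recursive use of the planar separator theorem [13] gives a path decomposition of $Q$ of width $O(\sqrt k)$. We sweep along it, labeling each vertex and edge once. A state consists of the labels in the current bag and the set of occurrences, requests, and tokens already used. There are $k^{O(\sqrt k)}2^{O(k)}=2^{O(k)}$ states. ∎

**Theorem 2.** *Embedded Splitting Number and Split Set Re-Embedding can be solved deterministically in $2^{O(k)}N$ time, where $k$ is the number of allowed splits and $N$ is the input size. For Split Set Re-Embedding on $n$ vertices, this is $2^{O(k)}n$.*

*Proof.* For ESN, first branch on crossings. Apply Branching Rule 1 exhaustively, then Branching Rules 2 and 3 once each, and compute the tables in every retained branch. Accept if some root table has a realizable signature in which each class of the branch's partition $\pi$ lies in one region.

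If the algorithm accepts, then (D1) and Lemma 11 give a feasible set that respects $\pi$. By Lemmas 5 and 3, the input is a yes-instance. Conversely, for a yes-instance, Lemmas 3, 5, and 7 give a branch with a solution that respects $\pi$. The acceptance condition is invariant under isomorphism, so (D2) and Lemma 11 show that this branch accepts.

There are $2^{O(k)}$ branches. In each, the components, contours, orientations, groups, levels, and the order $<$ are computed by graph searches and bucket sorting in $k^{O(1)}N$ time. The tree of Lemma 7 has $O(N)$ nodes, and the edges leaving each node are computed from those of its children. As $G$ is $(k+5)$-degenerate, adjacency queries take $O(k)$ time after linear preprocessing. By Lemmas 9, 10, and 12, each table and the final test take $2^{O(k)}$ time. The total is $2^{O(k)}N$. For SSRE we have $N=O(kn)$, since $G-S$ is planar and $|S|\le k$. ∎

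## 5 Conclusions

A drawing can be tested for planarizability with $k$ splits in $2^{O(k)}N$ time, whether or not the split vertices are prescribed. A sublinear exponent for either version would give a subexponential algorithm for 3-SAT.

The constant in our exponent is large, and a practical algorithm would need a much smaller one. We also leave open whether Embedded Splitting Number has a polynomial kernel, and whether a single-exponential bound persists when a given number of crossings may remain.

## References

1. P. Angelini, G. Di Battista, F. Frati, V. Jelínek, J. Kratochvíl, M. Patrignani, I. Rutter. Testing planarity of partially embedded graphs. *ACM Trans. Algorithms* 11(4), 2015.
2. B. S. Baker. Approximation algorithms for NP-complete problems on planar graphs. *J. ACM* 41(1), 1994.
3. A. Becker, R. Bar-Yehuda, D. Geiger. Randomized algorithms for the loop cutset problem. *J. Artif. Intell. Res.* 12, 2000.
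4. H. L. Bodlaender. A partial $k$-arboretum of graphs with bounded treewidth. *Theor. Comput. Sci.* 209, 1998.
5. H. L. Bodlaender, P. G. Drange, M. S. Dregi, F. V. Fomin, D. Lokshtanov, M. Pilipczuk. A $c^kn$ 5-approximation algorithm for treewidth. *SIAM J. Comput.* 45(2), 2016.
6. É. Bonnet, U. Giocanti, P. Ossona de Mendez, P. Simon, S. Thomassé, S. Toruńczyk. Twin-width IV: ordered graphs and matrices. arXiv:2102.03117.
7. É. Colin de Verdière, P. Hliněný. A unified FPT framework for crossing number problems. *ESA 2025*; arXiv:2410.00206.
8. L. Faria, C. M. H. de Figueiredo, C. F. X. de Mendonça. Splitting number is NP-complete. *Discrete Appl. Math.* 108, 2001.
9. A. Firbas, R. Ganian, S. Meunier, M. Nöllenburg. Two-layer drawings with a tree on top: vertex splits and fixed-parameter algorithms. arXiv:2607.24220.
10. F. V. Fomin, D. Lokshtanov, N. Misra, S. Saurabh. Planar $\mathcal F$-deletion: approximation, kernelization and optimal FPT algorithms. *FOCS 2012*.
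11. M. Gronemann, M. Nöllenburg, A. Villedieu. Splitting plane graphs to outerplanarity. arXiv:2301.09440.
12. R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? *J. Comput. Syst. Sci.* 63(4), 2001.
13. R. J. Lipton, R. E. Tarjan. A separator theorem for planar graphs. *SIAM J. Appl. Math.* 36(2), 1979.
14. M. Nöllenburg, M. Sorge, S. Terziadis, A. Villedieu, H.-Y. Wu, J. Wulms. Planarizing graphs and their drawings by vertex splitting. *GD 2022*, 232–246; arXiv:2202.12293. Journal version: *J. Comput. Geom.* 16(1), 333–372, 2025.
15. G. Turán. On the succinct representation of graphs. *Discrete Appl. Math.* 8, 1984.
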